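\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\setlist[enumerate,1]{label={(\roman*)}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fx}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\capa}{cap}
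\DeclareMathOperator{\re}{Re}

\title[FK-determinants of matrix polynomials in free variables]{Fuglede-Kadison determinants of matrix polynomials in free variables and capacities of higher degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the determinant formula of Mai and Speicher from linear pencils to every degree $d$. Among $m\times m$ matrix polynomials in free semicircular elements with leading part $P$, the infimum of the Fuglede-Kadison determinant is $\capa(P)^{1/2m}e^{-d/2}$, for an explicit extension of Gurvits' capacity. A corresponding lower bound holds, with optimal constants, for arbitrary $*$-free operators. It follows that free semicircular elements of variance $e$ satisfy the analogue of L\"uck's determinant conjecture for integer matrices of all sizes, ranks and degrees. We also characterize the $*$-free tuples all of whose translates have this property.
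\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a matrix of polynomials in noncommuting variables $\fx=(\fx_1,\dots,\fx_n)$, and let $x=(x_1,\dots,x_n)$ be operators in a tracial von Neumann algebra. A lower bound on the Fuglede-Kadison determinant $\Delta(A(x))$ limits the spectral mass of $|A(x)|$ near zero. One would like such a bound to be visible from the coefficients of $A$ and, for integer coefficients, to be independent of the size of $A$.

Mai and Speicher \cite{MS24} achieved this for homogeneous linear pencils in free standard semicircular elements $s=(s_1,\dots,s_n)$. For $a_i\in M_m(\C)$ they proved
\begin{equation}\label{eq:MS}
\Delta\Big(\sum_{i=1}^n a_i\otimes s_i\Big)=\capa(\eta)^{\frac1{2m}}e^{-\frac12},\qquad \eta(b)=\sum_{i=1}^n a_iba_i^*,
\end{equation}
where $\capa(\eta)=\inf_{b>0}\det\eta(b)/\det b$ is the capacity of Gurvits \cite{Gur04}. They also showed that a nonzero capacity is at least $1$ if the $a_i$ are integer matrices. Hence $x=e^{1/2}s$ has the \emph{determinantal property}: $\Delta(\sum a_i\otimes x_i)\ge1$ whenever the $a_i$ are integer matrices and the operator has trivial kernel. They asked which other tuples have this property.

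Formula \eqref{eq:MS} has since been extended to pencils with a constant term by Kargin \cite{Kar26}, who proved a variational formula proposed by Speicher, and by Yin (see the account in \cite{Kar26}). Through linearization, the determinant of a given polynomial in $s$ can be computed from a larger pencil; see Collins, Kitagawa, Miyagawa, Yuan and Zhong \cite{CKMYZ26}. Its positivity, in the absence of a kernel, goes back to Shlyakhtenko and Skoufranis \cite{SS15}. However, the size of a linearization grows with the number of terms, and its linear part typically has capacity zero, so that \eqref{eq:MS} gives no bound for it.

The case of one variable indicates what to expect. Since $\Delta(s_1-\lambda)\ge e^{-1/2}$ for all $\lambda\in\C$, the least determinant of a polynomial in $s_1$ with leading term $a\fx_1^d$ is $|a|e^{-d/2}$. With several variables and matrix coefficients there is no factorization into square linear factors. We show that the conclusion holds nevertheless, with $|a|$ replaced by a capacity.

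For positive definite $l\times l$ matrices put
$$D(b\,\|\,b'):=\Tr(b'^{-1}b)-\log\det(b'^{-1}b)-l\ \ge 0 .$$

\begin{definition}
Let $P=\sum_{|w|=d}a_w\otimes \fx_w$ be homogeneous of degree $d\ge1$, where $w$ runs over words in $\{1,\dots,n\}$ and $a_w\in M_m(\C)$. Put $m_k:=n^km$, let $a$ be the $m\times m_d$ matrix which lists the $a_w$ in lexicographic order, and set $\eta(b):=a(\one_n\otimes b)a^*$ for $b\in M_{m_{d-1}}(\C)$. The \emph{capacity} of $P$ is
$$\capa(P):=\inf\ \frac{\det\eta(b_{d-1})}{\det b_0}\ \prod_{k=1}^{d-1}\exp\big(m+D(b_k\,\|\,\one_n\otimes b_{k-1})\big),$$
where the infimum is over positive definite $b_k\in M_{m_k}(\C)$, $0\le k<d$.
\end{definition}

For $d=1$ this is Gurvits' capacity. Throughout, $c=(c_1,\dots,c_n)$ denotes $*$-free standard circular elements and $u=(u_1,\dots,u_n)$ denotes $*$-free Haar unitaries.

\begin{theorem}\label{thm:formula}
For every homogeneous $P\in M_m(\C\langle\fx\rangle)$ of degree $d\ge1$,
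$$\inf_{\deg Q<d}\Delta\big(P(s)+Q(s)\big)=\Delta\big(P(c)\big)=\capa(P)^{\frac1{2m}}e^{-\frac d2}.$$
Here $Q\in M_m(\C\langle\fx\rangle)$, and the infimum does not change if $Q$ is allowed only terms of degrees $d-2,d-4,\dots$.
\end{theorem}

For $d=1$ the last restriction leaves only $Q=0$, so the theorem contains \eqref{eq:MS}; our proof does not use \eqref{eq:MS}. In higher degree the lower terms are needed. For instance, $\capa(\fx_1^2+\fx_2^2)=4$ and $\Delta(s_1^2+s_2^2-1)=2/e$, whereas $\Delta(s_1^2+s_2^2)=4/e$.

For the lower bound we can drop the semicircular assumption altogether. For a bounded operator $T$ put
$$\kappa(T):=\inf_{\lambda\in\C}\Delta(T-\lambda).$$
We have $\kappa(s_i)=\kappa(c_i)=e^{-1/2}$ and $\kappa(u_i)=1$. In the next two theorems, $x_1,\dots,x_n$ are arbitrary $*$-free bounded operators and $\kappa:=\min_i\kappa(x_i)$. Moreover, $y=(y_1,\dots,y_n)$ is any bounded tuple which is $*$-free from $x$, for example $y=0$. The $y_i$ need not be free from each other.

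\begin{theorem}\label{thm:free}
For $P$ as above and every $Q\in M_m(\C\langle\fx\rangle)$ of degree less than $d$,
$$\Delta\big((P+Q)(x+y)\big)\ \ge\ \kappa^d\,\Delta\big(P(u)\big)\ \ge\ \kappa^d\,\capa(P)^{\frac1{2m}}e^{-\frac d2}.$$
\end{theorem}

The first inequality is optimal for every $x$, as $y=0$ and $P+Q=(\fx_i-\lambda)^d$ show. In the second, $e^{-d/2}$ is the best constant independent of $n$; see Section \ref{sec:haar}.

We turn to integer coefficients. For a rectangular operator matrix $T$, let $\Det^+(T)$ be L\"uck's determinant \cite{Luc02}, which disregards the kernel and uses the unnormalized matrix trace. If $T$ is $m\times m$ and has trivial kernel, then $\Det^+(T)=\Delta(T)^m$.

\begin{theorem}\label{thm:integer}
Suppose $\kappa>0$. Let $A$ be a rectangular matrix over $\Z\langle\fx\rangle$ of degree at most $d$ and of inner rank $r$ over $\C\langle\fx\rangle$. Then
$$\Det^+\big(A(x+y)\big)\ge\min(1,\kappa)^{dr}.$$
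In particular $\Det^+(A(s))\ge e^{-dr/2}$, with equality for $A=\fx_1^d\one_r$. Furthermore, $\capa(P)\ge1$ for every homogeneous $P\in M_m(\Z\langle\fx\rangle)$ of positive degree and inner rank $m$.
\end{theorem}

Say that $x$ has the \emph{strong determinantal property} if $\Det^+(A(x))\ge1$ for all rectangular matrices $A$ over $\Z\langle\fx\rangle$. This is the analogue of L\"uck's determinant conjecture for groups.

\begin{corollary}\label{cor:property}
For a $*$-free tuple $x$ the following are equivalent.
\begin{enumerate}
\item $\kappa(x_i)\ge1$ for all $i$.
\item Every translate $x+\lambda$, $\lambda\in\C^n$, has the determinantal property.
\item For every $y$ which is $*$-free from $x$, the tuple $x+y$ has the strong determinantal property.
\end{enumerate}
Suppose that each $x_i$ has trivial kernel and is either $R$-diagonal or selfadjoint with a symmetric unimodal distribution. Then these conditions are also equivalent to the determinantal property of $x$ itself, and to $\Delta(x_i)\ge1$ for all $i$.
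\end{corollary}

Thus, for $\sigma>0$, the tuple $\sigma s$ has the strong determinantal property exactly when $\sigma\ge e^{1/2}$. Any tuple at all acquires the property when a free copy of $e^{1/2}s$ is added to it.

Theorem \ref{thm:formula} is proved by a large deviation calculation for a block tridiagonal form of several Gaussian matrices. For one matrix this method is due to Gamboa, Nagel and Rouault \cite{GNR16}, building on \cite{DE02}. Austin \cite{Aus25} developed a related theory for tuples of Haar unitaries. Theorem \ref{thm:free} is in the spirit of Arveson's Jensen inequality \cite{Arv67}. It provides the direct passage between Haar unitaries and semicircular elements whose absence is noted in \cite{MS24}. Its proof uses that a subharmonic function of $\re z$ alone is convex, a device applied to rotations of Gaussian families in \cite{CKMYZ26}. The algebraic step in Theorem \ref{thm:integer} is an integral version of Murota's combinatorial relaxation, as developed for noncommuting variables in \cite{Hir18,HIOS23}.

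\section{Preliminaries}

\subsection{Fuglede-Kadison determinant}

Let $(\M,\tau)$ be a von Neumann algebra with a faithful normal tracial state. For $T\in M_m(\M)$ and $t>0$ put
$$\Lambda_t(T):=(\Tr\otimes\tau)\log(1+t^{-1}T^*T).$$
The Fuglede-Kadison determinant, taken with respect to the normalized trace, is given by
\begin{equation}\label{eq:reg}
2m\log\Delta(T)=\inf_{t>0}\big(\Lambda_t(T)+m\log t\big).
\end{equation}
It is multiplicative and equals $1$ on unitriangular matrices \cite{FK52,HS07}. We write $\Det(T):=\Delta(T)^m$. In terms of the generalized singular numbers $\sigma_\theta(T)$ for $\Tr\otimes\tau$ (see \cite{FaK86}), $\log\Det^+(T)$ is the integral of $\log\sigma_\theta(T)$ over those $\theta>0$ for which $\sigma_\theta(T)>0$.

\begin{lemma}\label{lem:basic}
Fix $t>0$.
\begin{enumerate}
\item If bounded operators $T_k$ converge in $*$-moments to a bounded operator $T$, all being $m\times m$ matrices, then $\Lambda_t(T_k)\to\Lambda_t(T)$. No uniform norm bound is needed.
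\item Let $F:\C\to M_m(\M)$ be entire, and suppose that $\Lambda_t(F(z))$ depends only on $\re z$. Then it is a convex function of $\re z$. If also $F(z)\to F_\infty$ in norm as $z\to+\infty$ along $\R$, then $\Lambda_t(F(0))\ge\Lambda_t(F_\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The distribution of $T^*T$ has compact support, so the distributions of $T_k^*T_k$ converge weakly to it. Their first moments are bounded, so $\log(1+\cdot/t)$ is uniformly integrable.

(ii) Differentiating under the trace gives
$$\partial_{\bar z}\partial_z\Lambda_t(F)=t\,(\Tr\otimes\tau)\big[(t+F^*F)^{-1}F'^*(t+FF^*)^{-1}F'\big]\ge0 .$$
This proves convexity. A convex function which is bounded on $[0,\infty)$ is nonincreasing.
\end{proof}

\subsection{Brown measure}

The Brown measure \cite{Bro86} of $T\in\M$ is the compactly supported probability measure $\mu_T$ with $\log\Delta(T-\lambda)=\int\log|\zeta-\lambda|\,d\mu_T(\zeta)$ for all $\lambda\in\C$. For normal $T$ it is the spectral distribution.

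\begin{lemma}\label{lem:kappa}
If $T$ is $R$-diagonal, or selfadjoint with a symmetric unimodal distribution, then $\kappa(T)=\Delta(T)$.
\end{lemma}

\begin{proof}
In the first case $\mu_T$ is rotation invariant, so $\log\Delta(T-\lambda)=\int\log\max(|\zeta|,|\lambda|)\,d\mu_T(\zeta)$. In the second case it suffices to consider real $\lambda\ge0$. The measure is a mixture of uniform distributions on intervals $[-r,r]$, and $\int_{-r}^r\log|\zeta-\lambda|\,d\zeta$ has derivative $\log|\lambda+r|-\log|\lambda-r|\ge0$.
\end{proof}

We need the following results of Haagerup and Schultz. They apply after a trace-preserving embedding of $\M$ into a II$_1$-factor.

\begin{proposition}[Theorems 1.1 and 2.2 in \cite{HS09}]\label{prop:HS}
Let $T$ belong to a II$_1$-factor.
\begin{enumerate}
\item For each Borel set $\Omega\subseteq\C$ there is a projection $p$ with $Tp=pTp$ and $\tau(p)=\mu_T(\Omega)$, such that the Brown measures of $pTp$ and $p^\perp Tp^\perp$, taken in their corners, are concentrated on $\Omega$ and $\C\setminus\Omega$. (They are thus the normalized restrictions of $\mu_T$.)
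\item The distribution of $|T^k|^{1/k}$ converges weakly to the image of $\mu_T$ under $\zeta\mapsto|\zeta|$.
\end{enumerate}
\end{proposition}

We also use that, for $1<p<\infty$ and pairwise orthogonal projections $q_1,\dots,q_l$, the triangular truncation $T\mapsto\sum_{\alpha<\beta}q_\alpha Tq_\beta$ is bounded on $L^p(\M,\tau)$ by a constant depending only on $p$ \cite{DDPS97}.

\subsection{Full matrices}

The \emph{inner rank} of a matrix over $\C\langle\fx\rangle$ is the least $r$ such that it is the product of a matrix with $r$ columns and a matrix with $r$ rows. An $m\times m$ matrix of inner rank $m$ is \emph{full}.

\begin{proposition}\label{prop:full}
\leavevmode
\begin{enumerate}
\item A matrix of inner rank $r$ has a full $r\times r$ submatrix.
\item A matrix $\ell_0+\sum_{i=1}^n\ell_i\fx_i$ with $\ell_i\in M_m(\C)$ is not full if and only if $\dim\sum_{i=0}^n\ell_i\cV<\dim\cV$ for some subspace $\cV\subseteq\C^m$.
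\item If $A\in M_m(\Z\langle\fx\rangle)$ is full, then $\Delta(A(u))\ge1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) holds because the inner rank is the rank over the free field \cite{Coh95}. For (ii) see \cite{Coh95,FR04}. In (iii), $A(u)$ has trivial kernel by Linnell's theorem (see \cite[Corollary 6.4]{MSY23}), and the determinant conjecture holds for free groups \cite[Chapter 13]{Luc02}. This is also the arithmetic input of \cite{MS24}.
\end{proof}

\section{Proof of the formula for polynomials in semicircular elements}

Fix $P$ as in Theorem \ref{thm:formula}. For positive definite $b_k\in M_{m_k}(\C)$, $0\le k\le d$, and $t>0$ put
$$I(b):=D(b_0\,\|\,\one_m)+\sum_{k=1}^dD(b_k\,\|\,\one_n\otimes b_{k-1}),\qquad F_t:=\inf_b\big(I(b)+t^{-1}\Tr(ab_da^*)\big).$$
We prove a formula for each value of the regularization parameter.

\begin{proposition}\label{prop:regularized}
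For every $t>0$,
$$\min_{\deg Q<d}\Lambda_t\big((P+Q)(s)\big)=\Lambda_t\big(P(c)\big)=F_t\le\Lambda_t\big(P(u)\big).$$
The minimum is attained by a $Q$ which has only terms of degrees $d-2,d-4,\dots$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
In the definition of $F_t$, the optimal $b_d$ is given by $b_d^{-1}=\one_n\otimes b_{d-1}^{-1}+t^{-1}a^*a$. The two terms containing $b_d$ then add up to $\log\det(1+t^{-1}\eta(b_{d-1}))$. Hence $\inf_t(F_t+m\log t)$ is the infimum of
$$\Tr b_0-m+\log\frac{\det\eta(b_{d-1})}{\det b_0}+\sum_{k=1}^{d-1}D(b_k\,\|\,\one_n\otimes b_{k-1}).$$
Multiplying all $b_k$ by the same positive number changes only $\Tr b_0$, which can thus be made arbitrarily small. Therefore
\begin{equation}\label{eq:limit}
\inf_{t>0}(F_t+m\log t)=\log\capa(P)-dm .
\end{equation}
Now apply \eqref{eq:reg} and Proposition \ref{prop:regularized}, and interchange the infima over $t$ and $Q$.
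\end{proof}

\subsection{Determinants as Gaussian averages}

GUE and complex Ginibre matrices of size $N$ are normalized to have entries of variance $1/N$.

\begin{lemma}\label{lem:annealed}
Let $G$ be a tuple of independent GUE, Ginibre or Haar unitary matrices of size $N$, and let $x$ be $s$, $c$ or $u$, respectively. Let $\xi\in\C^m\otimes\C^N$ be an independent standard complex Gaussian vector. For every $A\in M_m(\C\langle\fx\rangle)$,
$$\Lambda_t(A(x))=-\lim_{N\to\infty}\frac1N\log\E\exp\big(-t^{-1}\|A(G)\xi\|^2\big).$$
\end{lemma}

\begin{proof}
Integrating over $\xi$ turns the expectation into $\E e^{-Nf_N}$, where
$$f_N:=N^{-1}\log\det\big(1+t^{-1}A(G)^*A(G)\big)\ge0.$$
By asymptotic freeness \cite[Section 5.4]{AGZ10}, $f_N\to f:=\Lambda_t(A(x))$ in probability. Choose $K$ such that $\PP(\max_i\|G_i\|>K)\le e^{-N(f+1)}$ for large $N$. On the set $\{\max_i\|G_i\|\le K\}$ the function $f_N$ is $CN^{-1/2}$-Lipschitz for the Hilbert-Schmidt norm, with $C$ independent of $N$. Extend it from this set with the same Lipschitz constant. The extension still tends to $f$ in probability. By concentration of measure (see \cite{AGZ10} for Gaussian and \cite{MM13} for unitary matrices), it differs from $f$ by more than $\epsilon$ with probability at most $e^{-c_\epsilon N^2}$ for large $N$, where $c_\epsilon>0$. So, for large $N$,
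\[
\tfrac12e^{-N(f+\epsilon)}\le\E e^{-Nf_N}\le e^{-N(f-\epsilon)}+2e^{-N(f+1)}.\qedhere
\]
\end{proof}

\subsection{A chain of Gram matrices}

Let $G$ be a GUE tuple or a Ginibre tuple. Put $\rho=1$ in the first case and $\rho=0$ in the second. We regard $\xi$ as an $m\times N$ matrix. Then $a_w\otimes G_w$, for $w=i_1\cdots i_k$, acts by $\xi\mapsto a_w\xi H_{i_k}\cdots H_{i_1}$, where $H_i:=G_i^T$ has the same law as $G_i$.

Let $J_i$ denote the operation of selecting the $i$-th of $n$ equal row blocks, and also the matrix which performs it. Define $m_k\times N$ matrices $V_k$, $0\le k\le d$, by
$$V_0:=N^{-1/2}\xi,\qquad J_iV_{k+1}:=V_kH_i(1-\Pi_k).$$
Here $\Pi_k$ is the orthogonal projection onto the span $\mathcal K_k$ of the rows of $V_0,\dots,V_k$, and $\Pi_{-1}=0$. Put $B_k:=V_kV_k^*$.

We have $\mathcal K_kH_i\subseteq\mathcal K_{k+1}$. By induction, the block of $V_k$ indexed by $i_1\cdots i_k$ equals $V_0H_{i_k}\cdots H_{i_1}(1-\Pi_{k-1})$. Hence $N^{-1/2}[(P+Q)(G)\xi](1-\Pi_{d-1})=aV_d$ whenever $\deg Q<d$, and so
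\begin{equation}\label{eq:projection}
\|(P+Q)(G)\xi\|^2\ge N\Tr(aB_da^*).
\end{equation}

\begin{lemma}\label{lem:chain}
Let $N\ge m_0+\dots+m_d$. Almost surely all $B_k$ are invertible, and for $0\le k<d$,
\begin{gather}
B_0=W_0,\qquad B_{k+1}=(\one_n\otimes B_k^{1/2})\,W_{k+1}\,(\one_n\otimes B_k^{1/2}),\label{eq:chain}\\
V_kH_i=J_iV_{k+1}+\rho\,B_kJ_i^*B_{k-1}^{-1}V_{k-1}+B_k^{1/2}E_{k,i},\label{eq:recurrence}
\end{gather}
where the middle term is absent for $k=0$. The random variables $W_k$ and $\|E_{k,i}\|$ are all independent, and $\|E_{k,i}\|\to0$ in probability. The matrix $W_k$ has the law of $N^{-1}\sum_jg_jg_j^*$, with $N-\sum_{l<k}m_l$ independent standard Gaussian vectors $g_j\in\C^{m_k}$.
\end{lemma}

\begin{proof}
Let $\cF_k$ be generated by $\xi$ and the $V_jH_i$ with $j<k$. Then $V_0,\dots,V_k$ are $\cF_k$-measurable. We show by induction that $B_k$ is invertible and that, given $\cF_k$, the matrices $(1-\Pi_{k-1})H_i(1-\rho\Pi_{k-1})$ have the same joint law as for a deterministic projection $\Pi_{k-1}$. This is clear for $k=0$.

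Assume it for $k$. The rows of $Y_k:=B_k^{-1/2}V_k$ are orthonormal and orthogonal to $\mathcal K_{k-1}$. Choose an $\cF_k$-measurable orthonormal basis which begins with a basis of $\mathcal K_{k-1}$ and continues with these rows. By unitary invariance, passing to $\cF_{k+1}$ reveals $m_k$ further rows of each of $n$ independent GUE or Ginibre matrices. The entries not determined by these rows keep their law. The blocks
$$Y_kH_i(1-\Pi_k)\qquad\text{and}\qquad E_{k,i}:=Y_kH_i(\Pi_k-\rho\Pi_{k-1}),\qquad 1\le i\le n,$$
are independent given $\cF_k$, and in the chosen basis their laws do not depend on $\cF_k$. The blocks of the first kind have independent complex Gaussian entries of variance $1/N$. Let $W_{k+1}$ be the Gram matrix of all their rows. This gives \eqref{eq:chain} and completes the induction. Each $E_{k,i}$ has a bounded number of nonzero entries, all centered with variance $1/N$, so it tends to zero.

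For \eqref{eq:recurrence} it remains to compute $V_kH_i\Pi_{k-1}$ when $\rho=1$. We have $\Pi_{k-1}=\sum_{j<k}V_j^*B_j^{-1}V_j$. Since $H_i$ is selfadjoint, $V_kH_iV_j^*=V_k(V_jH_i)^*$. This vanishes for $j\le k-2$ and equals $B_kJ_i^*$ for $j=k-1$.
\end{proof}

The logarithmic moment generating function of $g_jg_j^*$ is $\theta\mapsto-\log\det(1-\theta)$. By Cram\'er's theorem \cite{DZ98}, $W=(W_0,\dots,W_d)$ therefore satisfies a large deviation principle with speed $N$ and good rate function $\sum_kD(W_k\,\|\,\one)$, which is infinite if some $W_k$ is singular. By \eqref{eq:chain}, $B=(B_0,\dots,B_d)$ is a continuous function of $W$. This function is a bijection of the positive definite tuples, and it turns the rate function into $I(B)$. In particular, the infimum defining $F_t$ is attained.

\subsection{Proof of the lower bound}

Varadhan's lemma \cite[Lemma 4.3.6]{DZ98} gives
\begin{equation}\label{eq:varadhan}
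\limsup_{N\to\infty}\frac1N\log\E\exp\big(-Nt^{-1}\Tr(aB_da^*)\big)\le-F_t .
\end{equation}
Together with \eqref{eq:projection} and Lemma \ref{lem:annealed}, this shows that $\Lambda_t((P+Q)(s))\ge F_t$ for all $Q$ of degree less than $d$, and that $\Lambda_t(P(c))\ge F_t$.

\subsection{Proof of the upper bound}

Let $b$ be a minimizer for $F_t$. Define $m_k\times m$ matrices $R_k$ over $\C\langle\fx\rangle$ by
$$R_0:=\one_m,\qquad J_iR_{k+1}:=\fx_iR_k-\rho\,b_kJ_i^*b_{k-1}^{-1}R_{k-1},$$
where the last term is absent for $k=0$. The part of $R_k$ of degree $k$ is the column $(\fx_w\one_m)_{|w|=k}$, and its other terms have degrees $k-2,k-4,\dots$. Thus $aR_d=P+Q$ with $Q$ of the required form, and $Q=0$ if $\rho=0$.

Choose $K$ with $\PP(\max_i\|H_i\|>K)\le e^{-N(I(b)+1)}$ for large $N$. For small $\delta>0$ let $\Omega_\delta$ be the event that
$$\|B_k-b_k\|<\delta,\qquad\|E_{k,i}\|<\delta,\qquad\|H_i\|\le K\qquad\text{for all $k$ and $i$}.$$
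The large deviation lower bound, the independence in Lemma \ref{lem:chain} and the choice of $K$ give $\liminf N^{-1}\log\PP(\Omega_\delta)\ge-I(b)$.

The matrices $Z_k:=N^{-1/2}R_k(G)\xi$ satisfy $Z_0=V_0$ and
$$Z_kH_i=J_iZ_{k+1}+\rho\,b_kJ_i^*b_{k-1}^{-1}Z_{k-1}.$$
Comparing with \eqref{eq:recurrence}, we get by induction that $\|Z_k-V_k\|=O(\delta)$ on $\Omega_\delta$, uniformly in $N$. These matrices have a bounded number of rows. Hence, on $\Omega_\delta$,
$$N^{-1}\|(P+Q)(G)\xi\|^2=\Tr(aZ_dZ_d^*a^*)\le\Tr(ab_da^*)+O(\delta).$$
Restrict the expectation in Lemma \ref{lem:annealed} to $\Omega_\delta$ and let $\delta\to0$. For $\rho=1$ we obtain $\Lambda_t((P+Q)(s))\le F_t$, and for $\rho=0$ we obtain $\Lambda_t(P(c))\le F_t$.

\subsection{The case of Haar unitaries}\label{sec:haar}

It remains to show $\Lambda_t(P(u))\ge F_t$. Take $*$-free Haar unitaries $u_i^{(k)}$, $1\le k\le d$, and put
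$$\widehat P:=\sum_{w=i_1\cdots i_d}a_w\otimes u^{(d)}_{i_1}\cdots u^{(1)}_{i_d}.$$
We claim that $|\widehat P|^2$ and $|P(u)|^2$ have the same moments. Consider a product $v_1^{-1}w_1\cdots v_l^{-1}w_l$ in the free group, where the $v_j$ and $w_j$ are positive words of length $d$. It is trivial if and only if some non-crossing pairing matches each letter with its inverse. Read from the right, a letter which receives the superscript $k$ moves the exponent sum between $k-1$ and $k$. The letters between two matched ones have exponent sum zero, so matched letters receive the same superscript. Hence the superscripts do not affect triviality, which proves the claim.

Apply Lemma \ref{lem:annealed} to $\widehat P$, with independent Haar unitary matrices $U_i^{(k)}$. Put $V_0':=V_0$, $J_iV'_{k+1}:=V'_k(U_i^{(k+1)})^T$ and $B_k':=V_k'V_k'^*$. The squared norm in that lemma is $N\Tr(aB'_da^*)$. The $B_k'$ satisfy \eqref{eq:chain} with independent matrices $W_0,W_1',\dots,W_d'$, where $W'_k$ is the Gram matrix of $n$ independent uniform orthonormal $m_{k-1}$-frames in $\C^N$. Note that $\|W_k'\|\le n$.

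A Gaussian $m_{k-1}\times N$ matrix $\Gamma$ with entries of variance $1/N$ is the product of $(\Gamma\Gamma^*)^{1/2}$ and an independent uniform frame. So there are block diagonal matrices $S_k$, independent of $W':=(W_0,W'_1,\dots,W'_d)$ and tending to $\one$ in probability, such that the $S_kW_k'S_k$ are independent Wishart matrices with $N$ summands. The tuple $W'':=(W_0,S_1W_1'S_1,\dots,S_dW_d'S_d)$ obeys the same large deviation principle as $W$. For a closed set $\mathcal C$ with closed $\delta$-neighborhood $\mathcal C^\delta$, independence gives
$$\PP(W'\in\mathcal C)\le2\,\PP(W''\in\mathcal C^\delta)\qquad\text{for large $N$}.$$
As the rate function is good, letting $\delta\to0$ shows that $W'$ satisfies the same large deviation upper bound. This is all that \eqref{eq:varadhan} requires, so \eqref{eq:varadhan} holds for $B_d'$. Thus $\Lambda_t(P(u))\ge F_t$, and Proposition \ref{prop:regularized} is proved.

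By \eqref{eq:reg} and \eqref{eq:limit} it follows that
\begin{equation}\label{eq:haar}
\Delta(P(u))\ge\capa(P)^{\frac1{2m}}e^{-\frac d2}.
\end{equation}
To see that the constant is optimal, take $P=(n^{-1/2}\sum_i\fx_i)^d$. Then $P(c)$ is the $d$-th power of a standard circular element, so $\capa(P)=1$ by Theorem \ref{thm:formula}. The free central limit theorem, Lemma \ref{lem:basic}~(i) and \eqref{eq:reg} give $\limsup_{n\to\infty}\Delta(P(u))\le e^{-d/2}$.

\section{Proof of the estimate for arbitrary free variables}

For Theorem \ref{thm:integer} we will need a more flexible notion of leading part. A \emph{weighting} of $A\in M_m(\C\langle\fx\rangle)$ consists of integers $\alpha_1,\dots,\alpha_m,\beta_1,\dots,\beta_m$ with $\deg A_{jk}\le\alpha_j+\beta_k$ for all $j,k$, where $\deg0=-\infty$. Its \emph{total weight} is $\omega:=\sum_j\alpha_j+\sum_k\beta_k$. The \emph{leading matrix} $A^\sharp$ has as its $(j,k)$ entry the homogeneous part of $A_{jk}$ of degree $\alpha_j+\beta_k$.

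\begin{proposition}\label{prop:comparison}
Let $x$, $y$ and $\kappa$ be as in Theorem \ref{thm:free}, with $\kappa>0$. For every weighting of $A$ and every $t>0$,
$$\Lambda_t\big(A(x+y)\big)\ge\Lambda_t\big(A^\sharp(\kappa u)\big).$$
Consequently, $\Det(A(x+y))\ge\kappa^{\omega}\Det(A^\sharp(u))$.
\end{proposition}

The second statement follows from the first, because $A^\sharp(\kappa u)=\diag(\kappa^{\alpha_j})A^\sharp(u)\diag(\kappa^{\beta_k})$. For $A=P+Q$, $\alpha_j=d$ and $\beta_k=0$ it gives the first inequality of Theorem \ref{thm:free}, which is trivial if $\kappa=0$. The second inequality is \eqref{eq:haar}.

Fix $A$, $t$ and $y$. For operators $T_1,\dots,T_n$ in tracial von Neumann algebras $\M_1,\dots,\M_n$ put
$$\Phi(T_1,\dots,T_n):=\Lambda_t\big(A(T+y)\big),\qquad\Phi^\sharp(T_1,\dots,T_n):=\Lambda_t\big(A^\sharp(T)\big),$$
computed in the free product $\M_1*\dots*\M_n*W^*(y)$. These numbers depend only on the $*$-distributions of the individual $T_i$, and they do so continuously by Lemma \ref{lem:basic}~(i). In particular, they do not change if each $T_i$ is conjugated by a unitary of its own algebra $\M_i$.

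\subsection{Reduction to normal operators}

\begin{lemma}\label{lem:normal}
The value of $\Phi$ does not increase if one argument is replaced by a normal operator with the same Brown measure.
\end{lemma}

\begin{proof}
Call this argument $X$ and suppress the others. We may assume that $X$ lies in a II$_1$-factor. We first approximate $X$ by triangular operators with scalar diagonal blocks.

Fix $\epsilon>0$. Partition the support of $\mu_X$, up to a null set, into finitely many Borel sets $\Omega_j$ of positive measure, each within distance $\epsilon$ of a point $\lambda_j$. Repeated use of Proposition \ref{prop:HS}~(i) gives projections $p_j$ with sum $1$ such that $\tau(p_j)=\mu_X(\Omega_j)$, $p_iXp_j=0$ for $i>j$, and the Brown measure of $p_jXp_j$ is concentrated on $\Omega_j$.

Work in one corner, with its normalized trace, and put $T:=p_jXp_j-\lambda_jp_j$. Let $e_k$ be the spectral projection of $|T^k|^{1/k}$ for $[0,2\epsilon]$. By Proposition \ref{prop:HS}~(ii), $\tau(e_k)\to1$. Put
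$$h:=\sum_{l=0}^{k-1}(2\epsilon)^{-2l}\,T^{*l}T^l\ge1,\qquad T':=h^{1/2}Th^{-1/2}.$$
Termwise comparison gives $T^*hT\le\|T\|^2h$, so $\|T'\|\le\|T\|$. Moreover,
$$T^*hT=4\epsilon^2\big(h-1+(2\epsilon)^{-2k}|T^k|^2\big),\qquad\text{so}\qquad e_kT^*hTe_k\le4\epsilon^2e_khe_k .$$
Thus $T'$ has norm at most $2\epsilon$ on the range of $h^{1/2}e_k$, whose projection has trace $\tau(e_k)$. For large $k$ we get $\|T'\|_2\le3\epsilon$. Let $q_\alpha$ be the spectral projection of $h^{1/2}$ for $[2^\alpha,2^{\alpha+1})$; only finitely many are nonzero. Since $T=h^{-1/2}T'h^{1/2}$, we have $\|q_\alpha Tq_\beta\|_2\le2\|q_\alpha T'q_\beta\|_2$ for $\alpha\ge\beta$. Hence $\|\sum_{\alpha\ge\beta}q_\alpha Tq_\beta\|_2\le6\epsilon$.

List the projections from all corners, ordered first by $j$ and then by $\alpha$, and rename them $q_1,q_2,\dots$. Put
$$X^0_\epsilon:=\sum_j\lambda_jp_j,\qquad X_\epsilon:=X^0_\epsilon+\sum_{\alpha<\beta}q_\alpha Xq_\beta .$$
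We have shown $\|X-X_\epsilon\|_2\le6\epsilon$. By the bound on triangular truncation, $\sup_{\epsilon\le1}\|X_\epsilon\|_p<\infty$ for every $p<\infty$. H\"older's inequality then gives $X_\epsilon\to X$ in each of these norms, and so in $*$-moments. Also, $X^0_\epsilon$ converges in $*$-moments to a normal operator with distribution $\mu_X$.

Let $g:=\sum_\alpha\alpha q_\alpha$. Then $\Phi(e^{zg}X_\epsilon e^{-zg})$ depends only on $\re z$, and $e^{zg}X_\epsilon e^{-zg}\to X^0_\epsilon$ in norm as $z\to+\infty$. Lemma \ref{lem:basic}~(ii) gives $\Phi(X_\epsilon)\ge\Phi(X^0_\epsilon)$. Now let $\epsilon\to0$.
\end{proof}

\subsection{Hessenberg models}

A matrix $X$ is \emph{Hessenberg} if $X_{jk}=0$ for $j>k+1$. The next lemma is where the constant $\kappa$ enters.

\begin{lemma}\label{lem:hessenberg}
Let $\mu$ be a probability measure on $\C$ with compact support and bounded density, such that $\int\log|\zeta-\lambda|\,d\mu(\zeta)\ge\log\kappa$ for all $\lambda$. Let $0<\kappa'<\kappa$. For large $N$ there are uniformly bounded normal Hessenberg matrices $X\in M_N(\C)$ whose eigenvalue distributions converge to $\mu$ and whose entries $\gamma_j:=X_{j+1,j}$ are positive and satisfy
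$$\gamma_1\cdots\gamma_{N-1}\ge\kappa'^{\,N-1}.$$
\end{lemma}

\begin{proof}
Choose $\kappa''\in(\kappa',\kappa)$ and put $L:=\log(|\zeta-\lambda|/\kappa'')$. For $0<\theta\le1$ we have $e^{-\theta L}\le1-\theta L+\theta^2L^2e^{|L|}$. As the density is bounded, $\int L^2e^{|L|}\,d\mu(\zeta)$ is bounded uniformly for $\lambda$ in the support of $\mu$. Since $\int L\,d\mu(\zeta)\ge\log(\kappa/\kappa'')>0$, there are $\theta>0$ and $\vartheta<1$ with $\int e^{-\theta L}\,d\mu(\zeta)\le\vartheta$ for all these $\lambda$.

Let $\lambda_1,\lambda_2,\dots$ be independent with law $\mu$. By conditioning on $\lambda_j$ and using Markov's inequality, the estimates
\begin{equation}\label{eq:separation}
\prod_{k\le N,\ k\ne j}|\lambda_j-\lambda_k|\ge\kappa''^{\,N-1}\qquad(1\le j\le N)
\end{equation}
hold with probability at least $1-N\vartheta^{N-1}$. We can thus fix a sequence for which they hold for all large $N$ and whose empirical distributions converge to $\mu$.

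Let $X:=\diag(\lambda_1,\dots,\lambda_N)$ and $\xi:=N^{-1/2}(1,\dots,1)^T$. Gram-Schmidt orthonormalization of $\xi,X\xi,\dots,X^{N-1}\xi$ gives a basis $e_1,\dots,e_N$ in which $X$ is Hessenberg with $\gamma_j>0$. Moreover, $\gamma_1\cdots\gamma_{N-1}e_N=p(X)\xi$ for a monic polynomial $p$ of degree $N-1$. Lagrange interpolation and \eqref{eq:separation} give
$$1=\sum_{j=1}^N\frac{p(\lambda_j)}{\prod_{k\ne j}(\lambda_j-\lambda_k)}\le\frac{N\|p(X)\xi\|}{\kappa''^{\,N-1}} .$$
So $\gamma_1\cdots\gamma_{N-1}\ge\kappa''^{\,N-1}/N\ge\kappa'^{\,N-1}$ for large $N$.
\end{proof}

\subsection{Comparison with Haar unitaries}

\begin{proof}[Proof of Proposition \ref{prop:comparison}]
Since $\kappa(x_i)$ depends only on the Brown measure, Lemma \ref{lem:normal} allows us to assume that each $x_i$ is normal. Convolving its distribution with the uniform distribution on a small disc preserves the inequality $\kappa(x_i)\ge\kappa$. By continuity of $\Phi$, we may therefore assume that the distributions have bounded densities. Fix $\kappa'\in(0,\kappa)$, and let $X=(X_1,\dots,X_n)$ be the $N\times N$ models from Lemma \ref{lem:hessenberg}, each in its own copy of $M_N(\C)$. Then $\Phi(X)\to\Phi(x)$ as $N\to\infty$.

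\emph{Passing to the subdiagonal.} Let $g:=\diag(1,\dots,N)$ and $X_i(z):=e^{zg}X_ie^{-zg}$. As $z\to+\infty$, $e^{-z}X_i(z)$ converges to the weighted shift $Y_i$ which retains only the subdiagonal of $X_i$. Put
$$F(z):=\diag(e^{-z\alpha_j})\,A\big(X(z)+y\big)\,\diag(e^{-z\beta_k}).$$
Then $\Lambda_t(F(z))$ depends only on $\re z$, and $F(z)\to A^\sharp(Y)$ as $z\to+\infty$. By Lemma \ref{lem:basic}~(ii),
$$\Phi(X)\ge\Phi^\sharp(Y).$$

\emph{Closing the shifts.} Add to each $Y_i$ an entry $\gamma_N\in(0,\kappa']$ in position $(1,N)$, chosen so that $\gamma_1\cdots\gamma_N=\kappa'^{\,N}$. Call the result $\widetilde Y_i$. The matrices remain uniformly bounded, and $\|\widetilde Y_i-Y_i\|_2\le\kappa'N^{-1/2}$. Approximating the logarithm uniformly by polynomials, we get $\Phi^\sharp(Y)-\Phi^\sharp(\widetilde Y)\to0$.

\emph{Averaging the weights.} Let $v\in M_N(\C)$ be the cyclic shift. Then $\widetilde Y_i=\kappa'v\,e^{h_i}$ for a real diagonal matrix $h_i$ of trace zero. Fix all other arguments and consider $\varphi(h):=\Phi^\sharp(\dots,\kappa'v\,e^h,\dots)$ on the space of such matrices. Two weighted cyclic shifts are conjugate by a diagonal unitary if their weights are nonzero and have the same moduli and the same product. So, for $h,h'$ in this space, $ve^{h+zh'}$ is unitarily conjugate to $ve^{h+(\re z)h'}$. By Lemma \ref{lem:basic}~(ii), $\varphi$ is convex. Conjugation by $v$ shows that $\varphi$ is invariant under cyclic permutations of the entries of $h$. These permutations of $h$ average to $0$, whence $\varphi(h)\ge\varphi(0)$. Treating one argument after the other, we get
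$$\Phi^\sharp(\widetilde Y)\ge\Phi^\sharp(\kappa'v,\dots,\kappa'v).$$

As $N\to\infty$, $v$ converges in $*$-moments to a Haar unitary. The three steps give $\Phi(x)\ge\Phi^\sharp(\kappa'u)$. Finally, let $\kappa'\to\kappa$.
\end{proof}

\section{Proof of the estimate for integer coefficients}

Proposition \ref{prop:comparison} gives a positive lower bound only if the leading matrix is full. We show that this can always be arranged without leaving the integers.

\begin{lemma}\label{lem:reduction}
Let $A\in M_m(\Z\langle\fx\rangle)$ be full and of degree at most $d$. There is a square matrix $L$ over $\Z\langle\fx\rangle$, with a weighting of total weight $0\le\omega\le dm$, such that $L^\sharp$ is full and $\Det(L(T))=\Det(A(T))$ for every tuple $T$ of operators.
\end{lemma}

\begin{proof}
Start from the weighting $\alpha_j=d$, $\beta_k=0$. We first carry out Higman's linearization while keeping the total weight. Suppose that $A_{jk}$ has a term $fg$, where $f$ and $g$ are integer multiples of words of positive length. Replace $A$ by
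$$\begin{bmatrix}A-fg\,e_je_k^T&fe_j\\-g\,e_k^T&1\end{bmatrix}
=\begin{bmatrix}\one&fe_j\\0&1\end{bmatrix}\begin{bmatrix}A&0\\0&1\end{bmatrix}\begin{bmatrix}\one&0\\-g\,e_k^T&1\end{bmatrix}.$$
Give the new column the weight $\deg f-\alpha_j$ and the new row the opposite weight. This is a weighting with the same total weight, and fullness and $\Det$ are preserved. After finitely many steps we reach a full matrix $L$ of degree at most one and of some size $M$, with total weight $dm$.

Any weighting of such a matrix has total weight at least $0$. Indeed, by Proposition \ref{prop:full}~(ii) and Hall's marriage theorem, there is a permutation $\pi$ with all $L_{j,\pi(j)}\ne0$, and then $\alpha_j+\beta_{\pi(j)}\ge0$. Replacing $L$ by $ULV$ with $U,V\in GL_M(\Z)$ preserves fullness and $\Det$. Among all these matrices and all their weightings choose one of least total weight, and call it $L$ again. We claim that $L^\sharp=\ell_0+\sum_i\ell_i\fx_i$ is full.

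For a subspace $\cV\subseteq\C^M$ put $\cL\cV:=\sum_{i=0}^n\ell_i\cV$ and $\delta(\cV):=\dim\cV-\dim\cL\cV$. If $L^\sharp$ is not full, then the maximum of $\delta$ is positive. Since
$$\delta(\cV+\cV')+\delta(\cV\cap\cV')\ge\delta(\cV)+\delta(\cV'),$$
there is a unique maximizer $\cV$ of largest dimension. By uniqueness it is invariant under all field automorphisms of $\C$, so its reduced echelon basis is rational. Thus $\cV$ and $\cL\cV$ are defined over $\mathbb Q$.

Put $R:=\diag(2^{\alpha_j})$ and $C:=\diag(2^{\beta_k})$. By the definition of $L^\sharp$, we have $R\ell_0C=\ell_0$ and $R\ell_iC=2\ell_i$ for $i\ge1$. Hence $\cL(C\cV)=R^{-1}\cL\cV$. Uniqueness gives $C\cV=\cV$, and then $R\cL\cV=\cL\cV$. So $\cV$ and $\cL\cV$ are direct sums of rational subspaces of the eigenspaces of $C$ and $R$, respectively. The integer points of a rational subspace form a direct summand of the ambient lattice. Therefore there are $U,V\in GL_M(\Z)$, commuting with $R$ and $C$ respectively, such that $V^{-1}\cV$ and $U\cL\cV$ are coordinate subspaces. Let $\mathcal J$ be the set of coordinates of the first, and let $\mathcal I$ be the complement of the set of coordinates of the second.

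The matrix $ULV$ admits the same weighting, and its leading matrix $UL^\sharp V$ vanishes on $\mathcal I\times\mathcal J$. We thus obtain another weighting by lowering $\alpha_j$ by $1$ for $j\in\mathcal I$ and raising $\beta_k$ by $1$ for $k\notin\mathcal J$. The total weight changes by $M-|\mathcal I|-|\mathcal J|=-\delta(\cV)<0$. This contradicts minimality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:integer}]
The case $r=0$ is trivial. Otherwise let $A'$ be a full $r\times r$ submatrix of $A$, and apply Lemma \ref{lem:reduction} to it. Propositions \ref{prop:comparison} and \ref{prop:full}~(iii) give
\begin{equation}\label{eq:square}
\Det\big(A'(x+y)\big)=\Det\big(L(x+y)\big)\ge\kappa^\omega\Det\big(L^\sharp(u)\big)\ge\kappa^\omega\ge\min(1,\kappa)^{dr}.
\end{equation}
The operator $T':=A'(x+y)$ arises from $T:=A(x+y)$ by deleting rows and columns, so $\sigma_\theta(T)\ge\sigma_\theta(T')$. By \eqref{eq:square} these numbers are positive for $\theta<r$. Since $A$ factors through size $r$, we have $\sigma_\theta(T)=0$ for $\theta>r$. Hence
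$$\log\Det^+(T)=\int_0^r\log\sigma_\theta(T)\,d\theta\ge\log\Det(T'),$$
which proves the main assertion. For $x=s$ we have $\kappa=\Delta(s_1)=e^{-1/2}$ by Lemma \ref{lem:kappa}. Finally, let $P$ be full, homogeneous of degree $d$ and integral. Then \eqref{eq:square}, for $x=c$ and $y=0$, gives $\Delta(P(c))\ge e^{-d/2}$. By Theorem \ref{thm:formula} this means $\capa(P)\ge1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:property}]
Theorem \ref{thm:integer} shows that (i) implies (iii), and (iii) implies (ii) by taking scalar $y$. Assume (ii). The function $\lambda\mapsto\log\Delta(x_i-\lambda)$ is finite almost everywhere. Where it is finite, $x_i-\lambda$ has trivial kernel, so the function is nonnegative there. By upper semicontinuity it is nonnegative everywhere, which is (i).

Under the additional hypothesis, the determinantal property of $x$ gives $\Delta(x_i)\ge1$ for all $i$, and this is equivalent to (i) by Lemma \ref{lem:kappa}.
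\end{proof}

\section{Questions}

Corollary \ref{cor:property} answers the question of Mai and Speicher for free $R$-diagonal and symmetric unimodal variables with trivial kernels. It also answers the translation invariant form of that question for all $*$-free tuples. It does not decide when one particular translate of a general free tuple has the determinantal property.

For variables without eigenvalues, the strong determinantal property requires
\begin{equation}\label{eq:onevariable}
\Delta(q(x_i))\ge1\qquad\text{for all $i$ and all nonzero integer polynomials $q$},
\end{equation}
and one might hope that this suffices for free tuples. It does not. Take $x_j=2\mathrm i+\frac12u_j$, where $\mathrm i=\sqrt{-1}$. The roots $\zeta$ of $q$ are invariant under complex conjugation, so
$$\Delta(q(x_j))^2\ge\prod_\zeta\max\big(\tfrac12,|\zeta-2\mathrm i|\big)\max\big(\tfrac12,|\zeta+2\mathrm i|\big)\ge1 .$$
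Yet $\Delta(x_1-x_2)=\frac12$. This example relies on a distribution which is not invariant under conjugation, and so it leaves the selfadjoint case open.

\begin{question}
Does every free tuple of selfadjoint operators satisfying \eqref{eq:onevariable} have the strong determinantal property?
\end{question}

\begin{thebibliography}{CKMYZ26}

\bibitem[AGZ10]{AGZ10} G.~W. Anderson, A.~Guionnet, and O.~Zeitouni, \emph{An introduction to random matrices}, Cambridge University Press, 2010.

\bibitem[Arv67]{Arv67} W.~B. Arveson, \emph{Analyticity in operator algebras}, Amer. J. Math. \textbf{89} (1967), 578--642.

\bibitem[Aus25]{Aus25} T.~Austin, \emph{Annealed almost periodic entropy}, arXiv:2507.08909 (2025).

\bibitem[Bro86]{Bro86} L.~G. Brown, \emph{Lidskii's theorem in the type II case}, Geometric methods in operator algebras (Kyoto, 1983), Pitman Res. Notes Math. Ser. 123, 1986, 1--35.

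\bibitem[CKMYZ26]{CKMYZ26} B.~Collins, Y.~Kitagawa, A.~Miyagawa, W.~Yuan, and P.~Zhong, \emph{Brown measures and spectral convergence for arbitrary GUE polynomials}, arXiv:2611.12785 (2026).

\bibitem[Coh95]{Coh95} P.~M. Cohn, \emph{Skew fields: theory of general division rings}, Cambridge University Press, 1995.

\bibitem[DDPS97]{DDPS97} P.~G. Dodds, T.~K. Dodds, B.~de~Pagter, and F.~A. Sukochev, \emph{Lipschitz continuity of the absolute value and Riesz projections in symmetric operator spaces}, J. Funct. Anal. \textbf{148} (1997), 28--69.

\bibitem[DE02]{DE02} I.~Dumitriu and A.~Edelman, \emph{Matrix models for beta ensembles}, J. Math. Phys. \textbf{43} (2002), 5830--5847.

\bibitem[DZ98]{DZ98} A.~Dembo and O.~Zeitouni, \emph{Large deviations techniques and applications}, 2nd ed., Springer, 1998.

\bibitem[FaK86]{FaK86} T.~Fack and H.~Kosaki, \emph{Generalized $s$-numbers of $\tau$-measurable operators}, Pacific J. Math. \textbf{123} (1986), 269--300.

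\bibitem[FK52]{FK52} B.~Fuglede and R.~V. Kadison, \emph{Determinant theory in finite factors}, Ann. of Math. \textbf{55} (1952), 520--530.

\bibitem[FR04]{FR04} M.~Fortin and C.~Reutenauer, \emph{Commutative/noncommutative rank of linear matrices and subspaces of matrices of low rank}, S\'em. Lothar. Combin. \textbf{52} (2004), B52f.

\bibitem[GNR16]{GNR16} F.~Gamboa, J.~Nagel, and A.~Rouault, \emph{Sum rules via large deviations}, J. Funct. Anal. \textbf{270} (2016), 509--559.

\bibitem[Gur04]{Gur04} L.~Gurvits, \emph{Classical complexity and quantum entanglement}, J. Comput. Syst. Sci. \textbf{69} (2004), 448--484.

\bibitem[HIOS23]{HIOS23} H.~Hirai, Y.~Iwamasa, T.~Oki, and T.~Soma, \emph{Algebraic combinatorial optimization on the degree of determinants of noncommutative symbolic matrices}, arXiv:2310.15502 (2023).

\bibitem[Hir18]{Hir18} H.~Hirai, \emph{Computing the degree of determinants via discrete convex optimization on Euclidean buildings}, arXiv:1805.11245 (2018).

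\bibitem[HS07]{HS07} U.~Haagerup and H.~Schultz, \emph{Brown measures of unbounded operators affiliated with a finite von Neumann algebra}, Math. Scand. \textbf{100} (2007), 209--263.

\bibitem[HS09]{HS09} U.~Haagerup and H.~Schultz, \emph{Invariant subspaces for operators in a general II$_1$-factor}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{109} (2009), 19--111; arXiv:math/0611256.

\bibitem[Kar26]{Kar26} V.~Kargin, \emph{Fuglede--Kadison determinants of shifted matrix semicircles}, arXiv:2610.15180 (2026).

\bibitem[L\"uc02]{Luc02} W.~L\"uck, \emph{$L^2$-invariants: theory and applications to geometry and $K$-theory}, Springer, 2002.

\bibitem[MM13]{MM13} E.~S. Meckes and M.~W. Meckes, \emph{Spectral measures of powers of random matrices}, Electron. Commun. Probab. \textbf{18} (2013), no.~78.

\bibitem[MS24]{MS24} T.~Mai and R.~Speicher, \emph{Fuglede-Kadison determinants of matrix-valued semicircular elements and capacity estimates}, arXiv:2406.15922 (2024).

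\bibitem[MSY23]{MSY23} T.~Mai, R.~Speicher, and S.~Yin, \emph{The free field: realization via unbounded operators and Atiyah property}, J. Funct. Anal. \textbf{285} (2023), 110016.

\bibitem[SS15]{SS15} D.~Shlyakhtenko and P.~Skoufranis, \emph{Freely independent random variables with non-atomic distributions}, Trans. Amer. Math. Soc. \textbf{367} (2015), 6267--6291.

\end{thebibliography}

\end{document}
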